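\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cp}{\mathbb{CP}^1}
\newcommand{\pslc}{\mathrm{PSL}_2\mathbb{C}}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}

\begin{document}

\title[Critical points of the Teichm\"uller map]{Critical points of the
Teichm\"uller map for branched projective structures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Branched projective structures, developing maps, holonomy,
canonical divisors.}
\subjclass[2020]{57M50, 32G15, 14H15}

\begin{abstract}
We give a short proof of the theorem of Francaviglia and Ruffoni which says
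that, among branched projective structures with fixed non-elementary holonomy
and fixed branching orders of sum at most $2g-2$, the projection to
Teichm\"uller space can be critical only where the branching divisor is
canonical. The required 1-form is the ratio of the space and time derivatives
of the developing map. The same argument also gives the converse for simply
branched structures, with no hyperellipticity assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note is about branched complex projective structures on a closed,
connected, oriented surface $S$ of genus $g\geq 2$. Such a structure is an
atlas of branched coverings of open sets of $\cp$, with M\"obius transition
maps (see \cite{MA72}). It determines a marked complex structure on $S$ and a
holonomy representation $\rho:\pi_1(S)\to\pslc$. The structures with holonomy
$\rho$ and total branching order $k$ form a space $\M_{k,\rho}$, and
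remembering only the complex structure defines a map to Teichm\"uller space
$$\pi:\M_{k,\rho}\to\T(S).$$
For non-elementary $\rho$, Calsamiglia, Deroin and Francaviglia \cite{CDF14}
made $\M_{k,\rho}$ into a complex manifold on which $\pi$ is holomorphic. A
partition $\lambda$ of $k$ singles out the submanifold $\M_{\lambda,\rho}$
where the orders of the branch points are the parts of $\lambda$. We write
$\pi^\lambda$ for the restriction of $\pi$ to it.

The behavior of $\pi$ changes at $k=2g-2$. Below this value it is injective,
by a theorem of Hejhal \cite[Theorem 15]{HE75}. At this value its fibers may
contain rational curves, which Calsamiglia, Deroin, Heu and Loray
\cite{CDHL19} related to $\mathfrak{sl}_2$-systems. Francaviglia and Ruffoni
found the following infinitesimal counterpart of these facts. Here a critical
point is a point where the differential is not injective.

\begin{theorem}[{\cite[Theorem 1.1]{FR21}}]\label{thm_main}
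Suppose that $\rho:\pi_1(S)\to\pslc$ is non-elementary and that $\lambda$ is a
partition of an integer $k\leq 2g-2$. Then at every critical point
$\sigma\in\M_{\lambda,\rho}$ of $\pi^\lambda$, the branching divisor of
$\sigma$ is a canonical divisor on the Riemann surface $\pi(\sigma)$.
\end{theorem}

The proof in \cite{FR21} computes the Beltrami differential of a movement of
branch points, evaluates its pairing with quadratic differentials by the
formulas of Stokes and Cauchy, and produces a suitable test differential by
Riemann--Roch. A second route is indicated by an earlier remark of Mondello
\cite[Remark 4.7]{MO10} on metrics with cone points. He describes movements of
branch points as Schiffer variations, notes that such a variation can be
trivial to first order only if it comes from a global meromorphic vector
field, and counts the poles of that field. Canonical divisors are not
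mentioned there, but the remark can be expanded into a proof of Theorem
\ref{thm_main}, using the cohomological description of Schiffer variations.

Both routes begin by computing the differential of $\pi^\lambda$. Our purpose
is to show that this step can be omitted. Along a critical direction one may
choose the developing maps $F_t$ so that the complex structure is stationary
at $t=0$. Then $\dot F$ is holomorphic and transforms like $dF_0$, so
$$\omega=\frac{dF_0}{\dot F}$$
is a meromorphic 1-form on the surface which can vanish only along the
branching divisor. It has at least $2g-2$ zeros, and the theorem follows. The
only inputs are the descriptions of the manifold structures on the source and
the target of $\pi^\lambda$, and the equality $\deg K_X=2g-2$. No Beltrami
differential, Schiffer variation, cohomology class or dimension formula has to
be computed.

The final count is the one in Mondello's remark, with $1/\omega$ as the vector
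field. Viewing $\dot F$ as a section of a pulled-back tangent bundle is a
classical device in the deformation theory of holomorphic maps, see Horikawa
\cite{HO73}. Our contribution is the direct argument combining them. It can
also be reversed, which gives an equivariant analogue of Horikawa's
description of the deformations of a map with fixed source.

\begin{theorem}\label{thm_kernel}
Let $\rho$ be non-elementary, let $k\geq 0$, and let $\sigma\in\M_{k,\rho}$
have underlying Riemann surface $X$ and branching divisor $D$. Then
$$\ker d\pi_\sigma\cong H^0(X,K_X^{-1}(D)).$$
In particular $\pi$ is an immersion if $k<2g-2$. If $k=2g-2$, then $\sigma$ is
critical for $\pi$ if and only if $D$ is canonical, and in that case the
kernel is a complex line.
\end{theorem}

The immersion statement answers a question in \cite[\S 3.4]{FR21}; a
transversality statement in the same range appears in \cite{CDF14}. The last
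statement was obtained in \cite[Theorem 1.2]{FR21} for simply branched
hyperelliptic structures. The locus where $D$ is canonical also plays a
special role in Billon's study \cite{BI24} of the full moduli space.

Section \ref{sec_prelim} fixes notation and recalls the tangent space to
$\T(S)$. Section \ref{sec_main} describes the coordinates on a stratum and
proves Theorem \ref{thm_main}. Section \ref{sec_converse}, which is not needed
for that proof, establishes Theorem \ref{thm_kernel}.

\section{Preliminaries}\label{sec_prelim}

We identify $\pi_1(S)$ with the deck group of the universal cover
$\widetilde S$, and use the same symbol for a tensor on $S$ and for its lift.
The parameter $t$ is real, and a dot denotes the derivative in $t$ at $t=0$.

\subsection{Developing maps and holonomy fibers}

A branched projective structure with holonomy $\rho$ is represented by a
developing map $f:\widetilde S\to\cp$. This is a smooth map which has the form
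$z\mapsto z^m$, $m\geq1$, in suitable oriented coordinates around each point,
and which satisfies
\begin{equation}\label{eq_equiv}
f\circ\gamma=\rho(\gamma)\circ f\qquad\text{for all }\gamma\in\pi_1(S).
\end{equation}
The underlying Riemann surface is $X=(S,J)$, where $J$ is the complex
structure that makes $f$ holomorphic:
\begin{equation}\label{eq_CR}
df\circ J=i\,df.
\end{equation}
The zero divisor of $df$ descends to $X$. It is called the branching divisor,
and we write it as $D=\sum_{j=1}^n\lambda_jp_j$, with distinct points $p_j$
and orders $\lambda_j\geq1$.

\begin{definition}
The holonomy fiber $\M_{k,\rho}$ is the set of isotopy classes of branched
projective structures with holonomy $\rho$ and $\deg D=k$. Its stratum
$\M_{\lambda,\rho}$ consists of those whose list of orders is
$\lambda=(\lambda_1,\dots,\lambda_n)$.
\end{definition}

From now on $\rho$ is non-elementary, i.e.\ it has no finite orbit in
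$\mathbb H^3\cup\cp$.

\subsection{Tangent vectors to Teichm\"uller space}\label{sec_teich}

The manifold $\T(S)$ is the quotient of the space of smooth complex structures
on the oriented surface $S$ by the group of diffeomorphisms isotopic to the
identity. Its tangent space at $[J]$ is the space of first-order variations of
$J$ modulo the tangent space to the orbit, that is, modulo the Lie derivatives
$\mathcal L_VJ$ along smooth vector fields $V$ (see \cite{EE69,TR92}).

If $J_t$ is a smooth path of complex structures with $J_0=J$, and $h_t$ is the
flow of $V$, then the derivative of $h_t^*J_t$ at $t=0$ is
$\dot J+\mathcal L_VJ$. So the description above can be phrased as follows.
\begin{equation}\label{eq_teich}
\parbox{0.82\textwidth}{\itshape The path $[J_t]$ in $\T(S)$ has zero velocity
at $t=0$ if and only if there is a smooth vector field $V$ on $S$, with flow
$h_t$, such that the path $I_t=h_t^*J_t$ satisfies $\dot I=0$.}
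\end{equation}

\section{Critical points in a stratum}\label{sec_main}

\subsection{Moving the branch points}\label{sec_move}

Fix $\sigma\in\M_{\lambda,\rho}$, with $f$, $X=(S,J)$ and $D$ as above. For
each $j$ choose a lift $\widetilde p_j$ of $p_j$, a holomorphic coordinate
disk $A_j=\{|z_j|\leq1\}$ centered at $\widetilde p_j$, and an affine
coordinate $w_j$ on $\cp$, such that $w_j\circ f=z_j^{\lambda_j+1}$ on $A_j$.
We take the disks small enough to embed disjointly in $S$. Let $\eta(z)$ be a
smooth radial cut-off function, equal to $1$ for $|z|\leq1/3$ and to $0$ for
$|z|\geq2/3$. For $q=(q_1,\dots,q_n)\in\mathbb C^n$ define $f_q$ by
\begin{equation}\label{eq_move}
w_j\circ f_q=z_j^{\lambda_j+1}+q_j\,\eta(z_j)\qquad\text{on }A_j,
\end{equation}
by $\rho$-equivariance on the translates of the $A_j$, and by $f_q=f$
elsewhere.

Where $|z_j|\leq1/3$ the map $f_q$ is $J$-holomorphic and branched like $f$.
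On the rest of $A_j$ it is an orientation-preserving local diffeomorphism for
small $q$, being $C^1$-close to $f$. Thus $f_q$ is the developing map of a
structure $\sigma_q\in\M_{\lambda,\rho}$. Its complex structure $J_q$ equals
$J$ near the branch points and $(df_q)^{-1}\circ i\circ df_q$ away from them,
so it is smooth jointly in $q$ and in the point of $S$.

These movements of branch points provide the manifold structure to which
Theorem \ref{thm_main} refers: by \cite[Theorem A.2 and Appendix]{CDF14},
\emph{the map $q\mapsto\sigma_q$, for $q$ near $0$, is a holomorphic chart of
$\M_{\lambda,\rho}$ centered at $\sigma$.}

\subsection{The 1-form of a critical direction}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $q\neq0$ be in the kernel of $d\pi^\lambda$ at $\sigma$. By
\eqref{eq_teich} there is a vector field $V$, with flow $h_t$, such that
$I_t=h_t^*J_{tq}$ satisfies $\dot I=0$. Its lifted flow $\widetilde h_t$
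commutes with the deck group, so the maps $F_t=f_{tq}\circ\widetilde h_t$
satisfy
\begin{equation}\label{eq_family}
dF_t\circ I_t=i\,dF_t,\qquad\quad F_t\circ\gamma=\rho(\gamma)\circ F_t,
\end{equation}
with $F_0=f$ and $I_0=J$. Consider the section $s=\dot F$ of the holomorphic
line bundle $f^*T\cp$ over $\widetilde X$. It has three properties.

\emph{It is holomorphic.} In an affine coordinate on $\cp$, the derivative of
the first identity in \eqref{eq_family} is
\begin{equation}\label{eq_lin}
ds\circ J+df\circ\dot I=i\,ds.
\end{equation}
Since $\dot I=0$, this is the Cauchy--Riemann equation for $s$.

\emph{It transforms like $df$.} Differentiating the second identity in
\eqref{eq_family}, once in $t$ and once along $\widetilde S$, gives
$s\circ\gamma=d\rho(\gamma)\circ s$ and $\gamma^*df=d\rho(\gamma)\circ df$.

\emph{It is not identically zero.} By the chain rule
$s=\frac{d}{dt}\big|_{t=0}f_{tq}+df(V)$. As $df$ vanishes at $\widetilde p_j$,
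formula \eqref{eq_move} gives $s(\widetilde p_j)=q_j\,\partial/\partial w_j$,
and some $q_j$ is non-zero.

Hence $\omega=df/s$ is a non-zero meromorphic 1-form on the connected surface
$\widetilde X$, invariant under the deck group. It descends to $X$, where its
divisor is $D-Z$, with $Z\geq0$ the divisor of zeros of $s$. Taking degrees,
$$2g-2=k-\deg Z\leq 2g-2-\deg Z.$$
So $Z=0$, and $D$ is the divisor of $\omega$.
\end{proof}

\begin{remark}
The proof shows that $s$ vanishes nowhere. Thus a critical direction moves all
the branch points: $q_j\neq0$ for every $j$.
\end{remark}

\section{The converse}\label{sec_converse}

We now allow any $k$, and also deformations that split branch points. Let $Q$
be the $k$-dimensional space of tuples $q=(q_1,\dots,q_n)$ in which $q_j$ is a
polynomial in $z_j$ of degree less than $\lambda_j$. For small $q\in Q$ all
critical points of $P_j=z_j^{\lambda_j+1}+q_j$ lie in $\{|z_j|<1/3\}$. So, as
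in Section \ref{sec_move}, formula \eqref{eq_move} defines a structure
$\sigma_q\in\M_{k,\rho}$, whose complex structure $J_q$ is smooth in $q$.

On $A_j$ we have $w_j\circ f_q=P_j\circ\phi_j$, where $\phi_j$ is a
diffeomorphism onto $\{|P_j|\leq1\}$ close to the identity. Therefore
$\sigma_q$ is obtained from $\sigma$ by replacing each covering
$z_j^{\lambda_j+1}$ of the unit disk with the polynomial covering $P_j$. The
coefficients of these polynomials are the Hurwitz coordinates of
\cite[Appendix]{CDF14}, up to the normalization of the variables. In other
words $q\mapsto\sigma_q$ is a holomorphic chart of $\M_{k,\rho}$, and it
identifies $T_\sigma\M_{k,\rho}$ with $Q$.

\begin{proof}[Proof of Theorem \ref{thm_kernel}]
By \eqref{eq_equiv} the bundle $f^*T\cp$ descends to a holomorphic line bundle
$L$ on $X$. Since $df$ is a section of $K_X\otimes L$ with divisor $D$, we
have $L\cong K_X^{-1}(D)$. On $A_j$ we trivialize $L$ by
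$\partial/\partial w_j$. Let
$$\tau:H^0(X,L)\to Q$$
be the linear map that sends a section to its Taylor polynomials of degree
less than $\lambda_j$ at the points $p_j$. If $\tau(s)=0$, then $s/df$ is a
holomorphic vector field on $X$, so $s=0$ because $g\geq2$. It remains to show
that the image of $\tau$ is $\ker d\pi_\sigma$.

For $q\in Q$ let $u_q=\frac{d}{dt}\big|_{t=0}f_{tq}$. This is a smooth section
of $L$, equal to $q_j$ near $p_j$. For any smooth vector field $V$, define
$F_t$ and $I_t$ as in the proof of Theorem \ref{thm_main}. Then
$s=\dot F=u_q+df(V)$ satisfies \eqref{eq_lin}. As $df$ is invertible away from
the branch points, $s$ is holomorphic if and only if $\dot I=0$. By
\eqref{eq_teich},
\begin{equation}\label{eq_crit}
q\in\ker d\pi_\sigma\iff u_q+df(V)\text{ is holomorphic for some smooth }V.
\end{equation}

If $s=u_q+df(V)$ is holomorphic, then near $p_j$ we have
$s-q_j=df(V)=O(|z_j|^{\lambda_j})$, so $q=\tau(s)$. Conversely, let
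$q=\tau(s)$ with $s\in H^0(X,L)$. Near $p_j$ the section $s-u_q$ is
holomorphic and divisible by $z_j^{\lambda_j}$. Hence there is a smooth vector
field $V$ on all of $S$ with $df(V)=s-u_q$, and $q\in\ker d\pi_\sigma$ by
\eqref{eq_crit}.

Finally, $\deg L=k-(2g-2)$. If this is negative, then $H^0(X,L)=0$. If it is
zero, then $H^0(X,L)\neq0$ exactly when $L$ is trivial, i.e.\ when $D$ is
canonical, and in that case $H^0(X,L)$ has dimension one.
\end{proof}

\begin{remark}
Suppose that $D$ is the divisor of a holomorphic 1-form $\omega$. The kernel
of $d\pi_\sigma$ is then spanned by $\tau(df/\omega)$. So $\sigma$ is critical
for $\pi^\lambda$ if and only if all the polynomials in $\tau(df/\omega)$ are
constant. This is automatic when the branch points are simple. Thus the
converse of Theorem \ref{thm_main} holds on the whole stratum
$\M_{(1,\dots,1),\rho}$.
\end{remark}

\begin{thebibliography}{CDHL19}

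\bibitem[Bil24]{BI24}
G.~Billon, \emph{Moduli spaces of marked branched projective structures on
surfaces}, J. \'Ec. polytech. Math. \textbf{11} (2024), 1373--1410.

\bibitem[CDF14]{CDF14}
G.~Calsamiglia, B.~Deroin and S.~Francaviglia, \emph{Branched projective
structures with Fuchsian holonomy}, Geom. Topol. \textbf{18} (2014), 379--446.

\bibitem[CDHL19]{CDHL19}
G.~Calsamiglia, B.~Deroin, V.~Heu and F.~Loray, \emph{The Riemann--Hilbert
mapping for $\mathfrak{sl}_2$-systems over genus two curves}, Bull. Soc. Math.
France \textbf{147} (2019), 159--195.

\bibitem[EE69]{EE69}
C.~J. Earle and J.~Eells, \emph{A fibre bundle description of Teichm\"uller
theory}, J. Differential Geometry \textbf{3} (1969), 19--43.

\bibitem[FR21]{FR21}
S.~Francaviglia and L.~Ruffoni, \emph{Local deformations of branched
projective structures: Schiffer variations and the Teichm\"uller map}, Geom.
Dedicata (2021), doi:10.1007/s10711-021-00601-6. Numbering follows
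arXiv:1911.05290.

\bibitem[Hej75]{HE75}
D.~A. Hejhal, \emph{Monodromy groups and linearly polymorphic functions}, Acta
Math. \textbf{135} (1975), 1--55.

\bibitem[Hor73]{HO73}
E.~Horikawa, \emph{On deformations of holomorphic maps I}, J. Math. Soc. Japan
\textbf{25} (1973), 372--396.

\bibitem[Man72]{MA72}
R.~Mandelbaum, \emph{Branched structures on Riemann surfaces}, Trans. Amer.
Math. Soc. \textbf{163} (1972), 261--275.

\bibitem[Mon10]{MO10}
G.~Mondello, \emph{Poisson structures on the Teichm\"uller space of hyperbolic
surfaces with conical points}, in: In the tradition of Ahlfors--Bers V,
Contemp. Math. \textbf{510}, Amer. Math. Soc., 2010. Numbering follows
arXiv:0812.1602.

\bibitem[Tro92]{TR92}
A.~J. Tromba, \emph{Teichm\"uller theory in Riemannian geometry}, Lectures in
Mathematics ETH Z\"urich, Birkh\"auser, 1992.

\end{thebibliography}

\end{document}
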